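\documentclass{amsart}
\usepackage{latexsym,amssymb}
\def\proof{\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$\medskip}
\def\RR{\mathbb{R}}
\def\Sys{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{qn}{Question}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rk}{Remark}[section]

\begin{document}
\title{Counting the flag inequalities for posets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera and Hetyei proved that the flag $f$-vectors of graded posets of rank
$n+1$ generate a cone whose closure is polyhedral. They found its extreme
rays and left open the problem of counting its facets, which are the
strongest linear inequalities among flag numbers. This paper determines the
growth rate: there are $2^{2^{n+O(\log n)}}$ facets. The proof regards an
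inequality as a function on the interval systems that arise from a
lexicographic order on maximal chains, and uses two parity functions on
these systems to force many inequalities to be extreme.

We also prove that graded lattices generate the same closed cone as
arbitrary graded posets, so the same count applies to lattices, and that any
complete list of linear flag inequalities for Eulerian posets has doubly
exponential length.
\end{abstract}
\maketitle

\section{Introduction}
We first recall how chains in a poset are counted. A finite poset $P$ with
$\hat{0}$ and $\hat{1}$ is {\bf graded} of rank $n+1$ if every maximal chain
has the form $\hat{0}=c_0<c_1<\cdots<c_{n+1}=\hat{1}$; the element $c_i$ then
has rank $i$. For $S\subseteq [n]=\{1,\dots,n\}$, let $f_S(P)$ be the number
of chains whose set of ranks is $S$. These $2^n$ numbers form the
{\bf flag $f$-vector} $f(P)$. A linear form $\sum_S a_Sf_S$ is {\bf valid}
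if it is nonnegative on every graded poset of rank $n+1$. For example,
$f_S-f_T$ is valid whenever $T\subseteq S$. A less obvious example, due to
Billera and Liu [BL], is $f_{13}-f_1+f_2-f_3$.

\begin{defn}
Let $C_n\subseteq\RR^{2^n}$ be the closure of the convex cone generated by
the flag $f$-vectors of graded posets of rank $n+1$, and let $\varphi(n)$ be
its number of facets.
\end{defn}

Billera and Hetyei [BH] showed that $C_n$ is polyhedral, with extreme rays
indexed by the antichains of intervals in $[n]$. Thus $\varphi(n)$ is
finite, and it is the length of the shortest list of inequalities from which
all valid ones follow. They described the facets through rank five, and they
gave lifting and convolution operations which produce facets in higher rank
from facets in lower rank. Of the general case they wrote that ``finding
even the number of the facets of the same cone seems to be highly
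difficult.'' We know of no earlier lower bound for $\varphi(n)$ which is
doubly exponential, or even superexponential. Our main result is the
following.

\begin{thm}\label{main}
For every $n\ge 1$,
$$\frac{2^n}{128\,n}\;\le\;\log_2\varphi(n)\;\le\;(n+2)\,2^n .$$
In particular, $\log_2\log_2\varphi(n)=n+O(\log n)$.
\end{thm}

The upper bound uses only the dimension of $C_n$ and its number of extreme
rays. The content of the theorem is that, on this scale, $C_n$ has as many
facets as any cone with these parameters can have. We do not obtain an exact
formula, and our two bounds for $\log_2\varphi(n)$ differ by a factor of
order $n^2$.

One might hope for a shorter list of inequalities on a more structured class
of posets. The posets used in [BH] to approach the extreme rays of $C_n$ are
in general not lattices. It is known that lattices satisfy no additional
linear \emph{equations}; indeed, Backman, Manecke and Sanyal [BMS] showed
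that the flag $f$-vectors of geometric lattices already span. We show that
lattices satisfy no additional homogeneous linear inequalities either.

\begin{thm}\label{lattices}
The closed convex cone generated by the flag $f$-vectors of graded lattices
of rank $n+1$ is $C_n$. Hence it also has $\varphi(n)$ facets.
\end{thm}

A graded poset is {\bf Eulerian} if its M\"obius function satisfies
$\mu(x,y)=(-1)^{\mathrm{rk}(y)-\mathrm{rk}(x)}$ for all $x\le y$. Let $E_n$
be the closed convex cone generated by the flag $f$-vectors of Eulerian
posets of rank $n+1$. Bayer and Hetyei [ByH] determined this cone through
rank seven and gave families of inequalities in all ranks. The next result
does not require knowing whether $E_n$ is polyhedral.

\begin{thm}\label{euler}
Let $n\ge 4$ and $k=\lfloor (n+1)/5\rfloor$. Every description of $E_n$ by
linear equations and linear inequalities uses at least $2^{2^k}$
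inequalities.
\end{thm}

Section~\ref{systems} recalls how a lexicographic order on maximal chains
turns linear forms into functions on interval systems. Section~\ref{count}
proves Theorem~\ref{main}, and Section~\ref{conv} deduces that convolution
of inequalities of smaller rank accounts for few of the facets.
Sections~\ref{lat} and~\ref{eul} treat lattices and Eulerian posets.

Two of our tools come from other subjects. The inequalities of
Section~\ref{reduce} and Section~\ref{eul} are modeled on the Bell
inequalities of Werner and Wolf [WW] and of \.Zukowski and Brukner [ZB], who
found a cross-polytope inside a tensor power of a square. We also use the
inequality of Figiel, Lindenstrauss and Milman [FLM] between the numbers of
vertices and facets of a centrally symmetric polytope. The Bell construction
alone spends three ranks on each square, and so gives only about
$2^{2^{n/3}}$ facets of $C_n$. What allows us to spend just six ranks in
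total is a rigidity property of interval systems, Proposition~\ref{rigid}.

\begin{qn}
Is $\log_2\varphi(n)$ of order $n2^n$? What is the correct second exponent
in Theorem~\ref{euler}?
\end{qn}

\section{Interval systems from lexicographic orders}\label{systems}

An {\bf interval} in $[n]$ is a nonempty set $[i,j]=\{i,i+1,\dots,j\}$.

\begin{defn}
An {\bf interval system} on $[n]$ is a set of intervals, possibly empty,
none of which contains another. Let $\Sys_n$ be the set of all interval
systems on $[n]$. A set $S\subseteq[n]$ {\bf blocks} $I\in\Sys_n$ if it
meets every member of $I$. The vector $v_I\in\RR^{2^n}$ has $S$-coordinate
$1$ if $S$ blocks $I$ and $0$ otherwise.
\end{defn}

An interval system is determined by its set of left endpoints together with
its set of right endpoints, so $|\Sys_n|\le 4^n$. We call the maximal
intervals contained in a set $U\subseteq[n]$ the {\bf runs} of $U$.

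Let $P$ be graded of rank $n+1$. Order the elements of each rank
arbitrarily, and order the maximal chains lexicographically. Given a maximal
chain $c$, call an interval $J\subseteq[n]$ {\bf skipped} if some earlier
maximal chain agrees with $c$ at all ranks outside $J$. The minimal skipped
intervals form an interval system $I(c)$. The next decomposition is that of
[BH]; we state it in the language of skipped intervals used by Babson and
Hersh [BaH].

\begin{prop}\label{decomp}
We have $f(P)=\sum_c v_{I(c)}$, where $c$ ranges over the maximal chains
of $P$.
\end{prop}

\proof
Assign each chain with rank set $S$ to the earliest maximal chain containing
it. This earliest chain is obtained by filling in each run of
$[n]\setminus S$ in the lexicographically first way, independently of the
other runs. So $c$ is the earliest extension of its own subchain with rank
set $S$ exactly when no run of $[n]\setminus S$ is skipped. An interval
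containing a skipped interval is skipped, so this happens exactly when $S$
blocks $I(c)$.
\EOP

\begin{thm}[Billera--Hetyei]\label{BH}
The cone $C_n$ is generated by the vectors $v_I$ for $I\in\Sys_n$.
\end{thm}

One inclusion is Proposition~\ref{decomp}. The other also follows from
Proposition~\ref{construct} below, whose proof is independent of the
intervening sections.

We will work on the dual side. For $U\subseteq[n]$, define
$x^U:\Sys_n\to\{0,1\}$ by
$$x^U(I)=1 \quad\Longleftrightarrow\quad
\hbox{no member of $I$ is contained in $U$}.$$
Thus $x^U(I)$ is the value of $f_{[n]\setminus U}$ at $v_I$. Let $V_n$ be
the linear span of the functions $x^U$, and let
$$K_n=\{F\in V_n : F(I)\ge 0 \hbox{ for all } I\in\Sys_n\}.$$
Note that $x^{\emptyset}=1$, and that $x^{[n]}$ is the indicator function of
the empty system. We abbreviate $x^{\{j\}}$ to $\xi_j$, so that
$\xi_j(I)=0$ exactly when $\{j\}\in I$. The space $V_n$ is not closed under
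multiplication, but we do have
\begin{equation}\label{product}
x^Ux^{U'}=x^{U\cup U'}\quad\hbox{if $|u-u'|\ge 2$ for all $u\in U$,
$u'\in U'$},
\end{equation}
since an interval inside such a union lies inside $U$ or inside $U'$.

To see which products leave $V_n$, we extend the $x^U$ to a basis of all
functions. For $A\in\Sys_n$, put $y_A=\prod_{J\in A}x^J$. Call $A$
{\bf separated} if it is the set of runs of some subset of $[n]$.

\begin{prop}\label{basis}
The functions $y_A$ for $A\in\Sys_n$ form a basis of the space of all real
functions on $\Sys_n$. Those with $A$ separated are the $2^n$ functions
$x^U$, and they form a basis of $V_n$. Moreover,
\begin{equation}\label{mult}
\xi_i\,y_A=\begin{cases}
y_A & \hbox{if $i$ lies in a member of $A$},\\
y_{A\cup\{\{i\}\}} & \hbox{otherwise}.
\end{cases}
\end{equation}
\end{prop}

\proof
Order the intervals in $[n]$ by inclusion. Let $\langle A\rangle$ be the
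order ideal generated by $A$, and let $D(I)$ be the order ideal of intervals
containing no member of $I$. Both $A\mapsto\langle A\rangle$ and
$I\mapsto D(I)$ are bijections from $\Sys_n$ to the set of order ideals.
We have $y_A(I)=1$ if $\langle A\rangle\subseteq D(I)$ and $y_A(I)=0$
otherwise. So the matrix $(y_A(I))$ is unitriangular once the ideals are
listed in order of size, which proves the first assertion. By
(\ref{product}), $x^U=y_A$ when $A$ is the set of runs of $U$. Finally,
$\xi_ix^J=x^J$ for $i\in J$, which gives (\ref{mult}).
\EOP

\begin{cor}\label{dual}
The number of extreme rays of $K_n$ is $\varphi(n)$.
\end{cor}

\proof
Since the $x^U$ are linearly independent, the $v_I$ span $\RR^{2^n}$, so
$C_n$ is full-dimensional. By Theorem~\ref{BH}, the isomorphism
$f_S\mapsto x^{[n]\setminus S}$ carries the dual cone of $C_n$ onto $K_n$.
\EOP

\section{On the number of facets of $C_n$}\label{count}

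This section proves Theorem~\ref{main}. Until its last subsection we assume
$n\ge7$ and write $n=m+6$. The lower bound is obtained in four steps:
\begin{enumerate}
\item Use the top six ranks to {\bf project} $K_n$ onto the cone of
quintuples $(g;h_{00},h_{01},h_{10},h_{11})$ of functions in $V_m$ which
satisfy $|h_{ij}|\le g$.
\item Exhibit two {\bf parity functions} in $V_m$ such that, if $h_{00}$ and
$h_{01}$ are the products of $g$ with these functions, then $g$ must be
essentially constant.
\item Show that the {\bf polytope} defined by $|h|\le 1$ has very many
vertices.
\item Take $h_{10}$ and $h_{11}$ to be arbitrary vertices of this polytope,
and check that every choice gives an {\bf extreme ray}.
\end{enumerate}

\subsection{A projection of the cone of valid forms}\label{reduce}

For two consecutive ranks $p,p+1$, define
$$u_0=\xi_p+\xi_{p+1}-1,\qquad u_1=\xi_p-\xi_{p+1}.$$
At any interval system, one of $u_0,u_1$ is $\pm1$ and the other is $0$.
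The four possibilities occur at the four systems
\begin{align*}
E(0,+1)&=\{\{p,p+1\}\}, & E(0,-1)&=\{\{p\},\{p+1\}\},\\
E(1,+1)&=\{\{p+1\}\}, & E(1,-1)&=\{\{p\}\},
\end{align*}
which are indexed so that $u_i(E(i,a))=a$. For every $U\subseteq[n]$,
\begin{equation}\label{square}
x^U(E(0,+1))+x^U(E(0,-1))=x^U(E(1,+1))+x^U(E(1,-1)),
\end{equation}
because each side counts the elements of $\{p,p+1\}\setminus U$. From now on
let $u_i$ and $E(i,a)$ refer to $p=m+2$, and let $u'_j$ and $E'(j,b)$ be the
corresponding objects for $p=m+5$. The ranks $m+1$ and $m+4$ are left unused
so that (\ref{product}) applies.

Let $M$ be the cone of all $(g;h_{00},h_{01},h_{10},h_{11})\in V_m^5$ such
that $|h_{ij}(I)|\le g(I)$ for all $i,j\in\{0,1\}$ and all $I\in\Sys_m$.
It is polyhedral and contains no line.

\begin{prop}\label{project}
There is a linear map $\Phi:V_n\to V_m^5$ with $\Phi(K_n)=M$. Consequently
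$M$ has at most $\varphi(n)$ extreme rays.
\end{prop}

\proof
For $F\in V_n$, $i,j\in\{0,1\}$ and $a,b\in\{\pm1\}$, define a function on
$\Sys_m$ by
$$F_{ij}^{ab}(I)=F\bigl(I\cup E(i,a)\cup E'(j,b)\bigr).$$
When $F=x^U$, this is $x^{U\cap[m]}$ multiplied by the constant
$x^U(E(i,a))\,x^U(E'(j,b))$. By linearity, $F_{ij}^{ab}\in V_m$ for every
$F\in V_n$, and by (\ref{square}) the function
$$g=\frac14\sum_{a,b}F_{ij}^{ab}$$
does not depend on $i$ or $j$. Put $h_{ij}=\frac14\sum_{a,b}ab\,F_{ij}^{ab}$
and $\Phi(F)=(g;h_{00},h_{01},h_{10},h_{11})$. If $F\ge0$, then
$|h_{ij}|\le g$. Hence $\Phi(K_n)\subseteq M$.

For the reverse inclusion, regard $V_m$ as the subspace of $V_n$ spanned by
the $x^U$ with $U\subseteq[m]$. In other words, a function in $V_m$ is
evaluated at $I\in\Sys_n$ by first discarding the members of $I$ which are
not contained in $[m]$. Given a point of $M$, let
\begin{equation}\label{bell}
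F=g+\sum_{i,j}u_i\,u'_j\,h_{ij}.
\end{equation}
Then $F\in V_n$ by (\ref{product}). At each $I\in\Sys_n$, exactly one of the
four products $u_iu'_j$ is nonzero, and it equals $\pm1$. Thus $F\ge0$.
Moreover $F_{ij}^{ab}=g+ab\,h_{ij}$, so $\Phi(F)$ is the given point.

The images of the extreme rays of $K_n$ therefore generate $M$, so they
include all the extreme rays of $M$. Now apply Corollary~\ref{dual}.
\EOP

\begin{examp}
\rm
The same formula makes sense with constant $g$ and $h_{ij}$ and no lower
ranks. Use the pairs of ranks $\{1,2\}$ and $\{4,5\}$, and take
$g=h_{00}=h_{01}=h_{10}=1$ and $h_{11}=-1$. Half of (\ref{bell}) is then
$1-\xi_1-\xi_4+\xi_1\xi_4+\xi_2\xi_4+\xi_1\xi_5-\xi_2\xi_5$. So every graded
poset of rank six satisfies
$$f_{12345}-f_{2345}-f_{1235}+f_{235}+f_{135}+f_{234}-f_{134}\ge0.$$
This is the Bell inequality of Clauser, Horne, Shimony and Holt [CHSH],
written in flag numbers.
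\end{examp}

\subsection{Two parity functions}

Let $Q_0$ and $Q_1$ be the sets of even and odd elements of $[m]$,
respectively, and put
$$\chi_r=\prod_{i\in Q_r}(2\xi_i-1)\qquad (r=0,1).$$
Thus $\chi_r(I)$ is $+1$ or $-1$ according to the parity of the number of
singletons $\{i\}\in I$ with $i\in Q_r$. No two elements of $Q_r$ are
consecutive, so expanding the product and using (\ref{product}) shows that
$\chi_r\in V_m$.

\begin{prop}\label{rigid}
If $g$, $g\chi_0$ and $g\chi_1$ all lie in $V_m$, then $g$ is constant on
the nonempty interval systems.
\end{prop}

\proof
Write $g=\sum_Ag_Ay_A$, where $A$ ranges over separated systems. It is
enough to show that $g_A=0$ unless $A=\emptyset$ or $A=\{[m]\}$, for then
$g$ is a linear combination of $1$ and $x^{[m]}$.

Suppose $g_A\ne0$ for some other $A$. Then $A$ has a member $J\ne[m]$. Choose
$j\in[m]$ equal to $\min J-1$ or $\max J+1$, and let $r$ be such that
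$j\in Q_r$. For $B\in\Sys_m$, let $B^\circ$ be obtained from $B$ by deleting
all singletons $\{i\}$ with $i\in Q_r$. If $J$ is a singleton, then its
parity is opposite to that of $j$. So in every case $J\in A^\circ$.

Group the basis elements $y_B$ according to $B^\circ$. This splits the space
of all functions on $\Sys_m$ into a direct sum. By (\ref{mult}), each
summand is preserved by multiplication by $\xi_i$ for $i\in Q_r$, and hence
by multiplication by $\chi_r$. Let $W$ be the summand containing $y_A$, and
let $R$ be the set of elements of $Q_r$ lying in no member of $A^\circ$.
Since $A$ is separated, $j$ lies in no member of $A$, so $j\in R$.

The systems $B$ with $B^\circ=A^\circ$ are those of the form
$A^\circ\cup\{\{i\}:i\in T\}$ with $T\subseteq R$. Sending such a $y_B$ to
the monomial $\prod_{i\in T}t_i$ identifies $W$ with the space of real
functions of $(t_i)_{i\in R}\in\{0,1\}^R$. By (\ref{mult}), multiplication
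by $\xi_i$ becomes multiplication by $t_i$ when $i\in R$, and it is the
identity when $i\in Q_r\setminus R$.

A system containing both $J$ and $\{j\}$ is not separated. So by
Proposition~\ref{basis}, the $W$-component of any element of $V_m$ is
independent of $t_j$. Let $q$ be the $W$-component of $g$; it is nonzero
because $g_A\neq 0$, and it is independent of $t_j$. The $W$-component of
$g\chi_r$ is
$$q\cdot\prod_{i\in R}(2t_i-1).$$
This function is nonzero and changes sign when $t_j$ is changed. This
contradicts $g\chi_r\in V_m$.
\EOP

\subsection{A polytope with many vertices}

The following inequality is from [FLM]. We include its short proof in order
to have an explicit constant.

\begin{prop}[Figiel--Lindenstrauss--Milman]\label{flm}
If a $d$-dimensional polytope $\Pi=-\Pi$ in $\RR^d$ has $N_0$ vertices and
$N_1$ facets, then $(\ln N_0)(\ln N_1)\ge d/4$.
\end{prop}

\proof
By John's theorem [Jo], after a linear change of coordinates $\Pi$ contains
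the Euclidean unit ball and is contained in the ball of radius $\sqrt d$
about the origin. Then its facet inequalities are $\langle a_i,z\rangle\le1$
with $|a_i|\le1$, and its vertices $b_j$ satisfy $|b_j|\le\sqrt d$. For
$\epsilon\in\{\pm1\}^d$, let
$\alpha=\max_i\langle a_i,\epsilon\rangle$ and
$\beta=\max_j\langle b_j,\epsilon\rangle$. Then $\alpha>0$ and
$\epsilon/\alpha\in\Pi$, so $d=\langle\epsilon,\epsilon\rangle\le\alpha\beta$.
Choosing $\epsilon$ uniformly at random, the Cauchy--Schwarz inequality gives
$d\le(\mathbb{E}\sqrt{\alpha\beta})^2\le\mathbb{E}\alpha\cdot\mathbb{E}\beta$.

Since $\mathbb{E}\exp(\lambda\langle a,\epsilon\rangle)\le
\exp(\lambda^2|a|^2/2)$, Jensen's inequality gives
$\exp(\lambda\,\mathbb{E}\alpha)\le N_1\exp(\lambda^2/2)$ for all
$\lambda>0$. Hence $\mathbb{E}\alpha\le\sqrt{2\ln N_1}$. In the same way
$\mathbb{E}\beta\le\sqrt{2d\ln N_0}$, and the result follows.
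\EOP

Let $V_m^*=\{h\in V_m:h(\emptyset)=0\}$, a space of dimension $2^m-1$, and let
$$\Pi_m=\{h\in V_m^* : |h(I)|\le1\hbox{ for all }I\in\Sys_m\}.$$
This is a bounded, full-dimensional, centrally symmetric polytope in $V_m^*$
with at most $2\cdot4^m$ facets. Since $4(\ln 2)^2<2$,
Proposition~\ref{flm} yields the following.

\begin{cor}\label{vertices}
The number $N$ of vertices of $\Pi_m$ satisfies
$2\log_2N\ge (2^m-1)/(2m+1)$.
\end{cor}

\subsection{Extreme rays}

Let $e=1-x^{[m]}\in V_m$ be the indicator function of the nonempty systems.
Since $\chi_r(\emptyset)=1$, we have $e\chi_r=\chi_r-x^{[m]}\in V_m$.

\begin{prop}\label{extreme}
For any two vertices $b,b'$ of $\Pi_m$, not necessarily distinct, the point
$(e;\,e\chi_0,\,e\chi_1,\,b,\,b')$ spans an extreme ray of $M$.
\end{prop}

\proof
The point lies in $M$. Suppose it is the sum of two points $(g;h_{ij})$ and
$(\tilde g;\tilde h_{ij})$ of $M$. For $r\in\{0,1\}$, the functions
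$g-\chi_rh_{0r}$ and $\tilde g-\chi_r\tilde h_{0r}$ are nonnegative, and
their sum is $e-\chi_r^2e=0$. So both vanish, and $g\chi_r=h_{0r}\in V_m$.
By Proposition~\ref{rigid}, $g$ is constant on the nonempty systems. Since
$0\le g\le e$, it follows that $g=\lambda e$ and $\tilde g=(1-\lambda)e$ for
some $0\le\lambda\le1$. Hence $h_{0r}=\lambda e\chi_r$.

Now $h_{10}\in\lambda\Pi_m$ and $\tilde h_{10}\in(1-\lambda)\Pi_m$, and their
sum is the vertex $b$. This forces $h_{10}=\lambda b$. Likewise
$h_{11}=\lambda b'$. So $(g;h_{ij})$ is $\lambda$ times the given point.
\EOP

\subsection{Proof of Theorem~\ref{main}}

Different ordered pairs $(b,b')$ give different rays in
Proposition~\ref{extreme}, since the first coordinate is always $e$. So for
$n=m+6\ge7$, Proposition~\ref{project} and Corollary~\ref{vertices} give
$$\log_2\varphi(n)\ge 2\log_2N\ge\frac{2^m-1}{2m+1}\ge\frac{2^{m-1}}{m+6}
=\frac{2^n}{128\,n}.$$
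The last inequality is equivalent to $11\cdot 2^{m-1}\ge m+6$, which holds
for $m\ge1$. For $1\le n\le6$, the lower bound is less than $1$, while
$\varphi(n)\ge2^n$ because $C_n$ is full-dimensional and contains no line.

For the upper bound, each facet of $C_n$ is determined by $2^n-1$ linearly
independent vectors $v_I$ lying on it. The standard estimate
$\sum_{i\le D}\binom{L}{i}\le(\exp(1)L/D)^D$, with $L=4^n$ and $D=2^n$, gives
$\varphi(n)\le(4\cdot2^n)^{2^n}$.
\EOP

\section{Relation to convolution}\label{conv}

If $F$ and $G$ are linear forms in the flag numbers of posets of ranks $r$
and $s$, their {\bf convolution}, introduced by Kalai [Ka], is the form in
rank $r+s$ given by
$$(F*G)(P)=\sum_{\mathrm{rk}(z)=r}F([\hat0,z])\,G([z,\hat1]).$$
A convolution of valid forms is valid, and it is shown in [BH] that a
convolution of facet inequalities is in most cases again a facet inequality.
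Nevertheless, few facets come from much smaller ranks in this way.

\begin{cor}
At most $2^n\sqrt{\varphi(n)}$ of the $\varphi(n)$ facets of $C_n$ are
defined by convolutions of valid forms which all have rank at most
$n-2\log_2n-9$.
\end{cor}

\proof
Write each factor as a nonnegative combination of extreme valid forms and
expand. If the convolution is extreme, then it is a multiple of one of the
resulting terms, so it suffices to count convolutions of extreme forms.
Let their ranks be $r_1,\dots,r_t$, with $\sum r_i=n+1$; there are at most
$2^n$ such sequences. By Theorem~\ref{main} and $\varphi(0)=1$, we have
$\log_2\varphi(r-1)\le r2^r$ for $r\ge1$. Hence
$$\sum_i\log_2\varphi(r_i-1)\le(n+1)\,\frac{2^n}{512\,n^2}
\le\frac{2^n}{256\,n}\le\frac12\log_2\varphi(n).$$
So each sequence of ranks contributes at most $\sqrt{\varphi(n)}$ facets.
\EOP

\section{Lattices}\label{lat}

We now approach each $v_I$ by flag $f$-vectors of lattices. The lattices are
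built one rank at a time by gluing copies of the previous lattice along
cosets, in the manner of Danzer's power complexes [Da].

\begin{prop}\label{construct}
For every $n\ge0$, $I\in\Sys_n$ and $N\ge2$, there is a finite graded
lattice $L$ of rank $n+1$ with the following property. Each chain with rank
set $S\subseteq[n]$ lies in exactly one maximal chain if $S$ blocks $I$, and
in at least $N$ maximal chains otherwise.
\end{prop}

\proof
For $n=0$, take the two-element lattice. Let $n\ge1$, let $I'\in\Sys_{n-1}$
consist of the members of $I$ not containing $n$, and let $B$ be a lattice of
rank $n$ with the required property for $I'$. If $I'=I$, adjoin a new top
element to $B$. Otherwise $I=I'\cup\{[a,n]\}$ for a single $a$, since no
member of $I$ contains another.

In this case let $R$ be the set of elements of $B$ of rank $a-1$, and let
$G=(\mathbb{Z}/N)^R$. For $\sigma\in B$, let $G_\sigma$ be the subgroup of
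vectors supported on $\{\rho\in R:\rho\ge\sigma\}$. Then
$$G_{\hat0}=G,\qquad G_\sigma\cap G_\tau=G_{\sigma\vee\tau}.$$
Also $|G_\sigma|=1$ if $\mathrm{rk}(\sigma)\ge a$, while $|G_\sigma|\ge N$ if
$\mathrm{rk}(\sigma)<a$, since $\sigma$ then lies weakly below some element
of $R$.

Let $Y$ be the set of pairs $(\sigma,X)$ in which $\sigma\in B$ and $X$ is a
coset of $G_\sigma$ in $G$. Order it by
$$(\sigma,X)\le(\tau,X')\quad\Longleftrightarrow\quad
\sigma\le\tau\hbox{ and }X\supseteq X'.$$
Its least element is $(\hat0,G)$. Projection to the first coordinate maps
the set of elements weakly below $(\tau,X')$ isomorphically onto
$[\hat0,\tau]$. The maximal elements of $Y$ are the pairs $(\hat1_B,\{u\})$
with $u\in G$. So the poset $L$ obtained by adjoining a top element to $Y$
is graded of rank $n+1$.

Consider two elements $(\sigma,X)$ and $(\tau,X')$. If $X\cap X'$ is empty,
their only common upper bound is the top of $L$. If not, $X\cap X'$ is a
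coset of $G_{\sigma\vee\tau}$, and $(\sigma\vee\tau,X\cap X')$ is their least
upper bound. A finite poset with joins and a least element is a lattice, so
$L$ is a lattice.

A maximal chain of $L$ is specified by a maximal chain of $B$ together with
an element $u\in G$. Take a chain in $L$ with rank set $S$, and let
$(\sigma,X)$ be its largest element, or $(\hat0,G)$ if $S=\emptyset$. The
maximal chains containing it are those for which the chain of $B$ contains
its projection and $u\in X$. Their number is therefore a product of two
factors. By induction, the first is $1$ if $S\setminus\{n\}$ blocks $I'$ and
is at least $N$ otherwise. The second is $|G_\sigma|$, which is $1$ if $S$
meets $[a,n]$ and is at least $N$ otherwise.
\EOP

\noindent{\sc Proof of Theorem~\ref{lattices}. }
For the lattice just constructed, $f_S(L)/f_{[n]}(L)$ equals $1$ when $S$
blocks $I$, and lies between $0$ and $1/N$ otherwise. Letting $N\to\infty$
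shows that $v_I$ lies in the closed cone generated by lattices. By
Proposition~\ref{decomp}, this cone contains $f(P)$ for every graded poset
$P$ of rank $n+1$.
\EOP

\section{Eulerian posets}\label{eul}

To prove Theorem~\ref{euler}, we find a linear section of $E_n$ which is a
cone over a cross-polytope of dimension $2^k$. It is convenient to use the
coordinates
$$X^U=2^{|U|}f_{[n]\setminus U}\qquad(U\subseteq[n]).$$
The points spanning the section come from a special case of the doubled
limit posets of Bayer and Hetyei [ByH].

\begin{prop}\label{limit}
Let $I\in\Sys_n$ consist of pairwise disjoint intervals of even size. There
is a point $z_I\in E_n$ with $X^U(z_I)=x^U(I)$ for all $U\subseteq[n]$.
\end{prop}

\proof
To each rank lying in no member of $I$, assign a two-element antichain. To
each $J\in I$, assign the disjoint union of $N$ copies of the ordinal sum of
$|J|$ two-element antichains. Let $P_N$ be the ordinal sum of these layers,
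in order of rank, with $\hat0$ and $\hat1$ adjoined.

For a finite poset $Z$, let $\eta(Z)=\sum_c(-1)^{|c|}$, summed over all chains
including the empty one. Then $\eta$ is multiplicative over ordinal sums, and
$\mu(x,y)=-\eta((x,y))$ for $x<y$ by Hall's theorem. A two-element antichain
has $\eta=-1$. Since $|J|$ is even, the layer assigned to $J$ has
$\eta=1+N((-1)^{|J|}-1)=1=(-1)^{|J|}$. Every open interval of $P_N$ is an
ordinal sum of two-element antichains and whole layers. Hence $P_N$ is
Eulerian.

Finally, $X^U(P_N)=2^nN^{\ell}$, where $\ell$ is the number of members of
$I$ not contained in $U$. Let $z_I$ be the limit of $f(P_N)/(2^nN^{|I|})$ as
$N\to\infty$.
\EOP

Next we construct inequalities. For an Eulerian poset $Q$ of rank five, put
$$w=f_{1234},\quad s=4f_{34},\quad t=4f_{12},\qquad
\theta_0=s+t-w,\quad \theta_1=s-t.$$
Every Eulerian interval of rank two has exactly two middle elements, so every
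Eulerian interval of rank three has at least four maximal chains. Hence
$0\le s\le w$ and $0\le t\le w$, which gives
\begin{equation}\label{local}
|\theta_0|+|\theta_1|=\max\{|2s-w|,\,|2t-w|\}\le w .
\end{equation}

For $1\le l\le k$, let $J_l=[5l-4,5l-3]$ and $J'_l=[5l-2,5l-1]$, and let $T$
be the set of ranks in $[n]$ lying in none of these intervals. A chain $c$
with rank set $T$ in an Eulerian poset $P$ of rank $n+1$, together with
$\hat0$ and $\hat1$, determines Eulerian intervals $Q_1,\dots,Q_k$, where
$Q_l$ runs from rank $5l-5$ to rank $5l$. For a function
$h:\{0,1\}^k\to[-1,1]$, define
$$F_h(P)=\sum_c\Bigl(\prod_{l=1}^kw(Q_l)+
\sum_{i\in\{0,1\}^k}h(i)\prod_{l=1}^k\theta_{i_l}(Q_l)\Bigr).$$
By (\ref{local}), each term of the outer sum is nonnegative.

To see that $F_h$ is a linear form, choose one of $w,s,t$ for each $Q_l$,
multiply, and sum over $c$. The result is $X^U(P)$, where $U$ is the union of
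the $J_l$ for which $s$ was chosen and the $J'_l$ for which $t$ was chosen.
Thus $F_h$ is a linear form which is nonnegative on $E_n$. By
Proposition~\ref{limit} and (\ref{product}), its value at $z_I$ is obtained
from the expression in parentheses by substituting $1$, $x^{J_l}(I)$ and
$x^{J'_l}(I)$ for $w(Q_l)$, $s(Q_l)$ and $t(Q_l)$.
\medskip

\noindent{\sc Proof of Theorem~\ref{euler}. }
Define
\begin{align*}
D_l(0,+1)&=\{J_l\cup J'_l\}, & D_l(0,-1)&=\{J_l,J'_l\},\\
D_l(1,+1)&=\{J'_l\}, & D_l(1,-1)&=\{J_l\}.
\end{align*}
For $i\in\{0,1\}^k$ and $a\in\{\pm1\}^k$, let $z(i,a)=z_I$ with
$I=\bigcup_lD_l(i_l,a_l)$. The substitution just described gives
$$F_h(z(i,a))=1+h(i)\,a_1\cdots a_k .$$
We have $X^U(z(i,a))=\prod_lx^U(D_l(i_l,a_l))$. For either value of $i_l$,
the sum $\sum_{a_l}x^U(D_l(i_l,a_l))$ counts how many of $J_l,J'_l$ are not
contained in $U$. So the first of the vectors
$$z=2^{-k}\sum_az(i,a),\qquad z_i=2^{-k}\sum_aa_1\cdots a_k\,z(i,a)$$
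is independent of $i$. Each $z\pm z_i$ is a nonnegative combination of the
$z(i,a)$, so it lies in $E_n$. Also $F_h(z)=1$ and $F_h(z_i)=h(i)$ for every
$h$. In particular, $z$ and the $2^k$ vectors $z_i$ are linearly independent.

We claim that
$$\alpha z+\sum_i\beta_iz_i\in E_n\quad\Longleftrightarrow\quad
\sum_i|\beta_i|\le\alpha .$$
For the forward implication, apply $F_h$ with $h(i)=-\mathrm{sign}(\beta_i)$.
For the converse, write the point as a nonnegative combination of the
vectors $z\pm z_i$. Thus the intersection of $E_n$ with the span of $z$ and
the $z_i$ is a cone over a cross-polytope of dimension $2^k$, and it has
$2^{2^k}$ facets. Any description of $E_n$ restricts to a description of this
cone, which needs at least one inequality for each facet.
\EOP

\end{document}
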